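\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}_{2}}
\newcommand{\tcN}{\widetilde{\mathcal{N}}_{2}}
\newcommand{\tN}{\widetilde{N}_{2}}

\title{A direct proof of scattering below the ground state for the nonlinear Schr\"odinger equations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Akahori and Nawa on scattering and asymptotic completeness in the potential well $PW_{+}$ for the focusing, $L^{2}$-supercritical and $H^{1}$-subcritical nonlinear Schr\"odinger equation. It covers every dimension $d\ge 1$ and every such power, without symmetry, and it uses no concentration-compactness, long time perturbation theory or induction on energy. An interaction Morawetz inequality with the weight $\sqrt{R^{2}+|x|^{2}}$ shows that the integral of $|\psi|^{2+4/d}$ over $I\times\R^{d}$ is $O(|I|^{\beta})$ with $\beta<1$, and with $\beta=\frac13$ on the line. This growth is slow enough for the dispersive estimate to finish the proof, even when $d=1,2$.
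\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{nls}
2i\frac{\partial\psi}{\partial t}+\Delta\psi+|\psi|^{p-1}\psi=0,
\qquad \psi(\cdot,0)=\psi_{0}\in H^{1}(\R^{d}),
\end{equation}
where $d\ge1$ and
\begin{equation}\label{range}
2+\frac4d<p+1<2^{*}.
\end{equation}
Here $2^{*}=\infty$ for $d=1,2$ and $2^{*}=\frac{2d}{d-2}$ for $d\ge3$. We put
\[
b:=\frac{d(p-1)}{2},\qquad \sigma:=\frac{b}{p+1},
\]
so that (\ref{range}) says $2<b<p+1$. Three functionals will be used throughout:
\begin{gather*}
\cH(f):=\|\nabla f\|_{2}^{2}-\frac{2}{p+1}\|f\|_{p+1}^{p+1},
\qquad
\cK(f):=\|\nabla f\|_{2}^{2}-\sigma\|f\|_{p+1}^{p+1},
\\
\cN(f):=\|f\|_{2}^{p+1-b}\|\nabla f\|_{2}^{b-2}.
\end{gather*}

We take the local theory from \cite[Chapter 4]{Caz}. The problem (\ref{nls}) has a unique maximal solution $\psi\in C(I_{\max};H^{1})$, with $I_{\max}=(-T_{\max}^{-},T_{\max}^{+})$. It conserves $\|\psi(t)\|_{2}$ and $\cH(\psi(t))$, and $\|\nabla\psi(t)\|_{2}\to\infty$ at any finite endpoint of $I_{\max}$. The admissible Strichartz norms of $\psi$ and $\nabla\psi$ are finite on compact subintervals.

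Following Akahori and Nawa \cite{AN}, define
\begin{gather*}
N_{2}:=\inf\{\cN(f)\mid f\in H^{1}\setminus\{0\},\ \cK(f)\le0\},
\qquad
\cB(f):=\frac{b-2}{b}\bigg(\frac{N_{2}}{\|f\|_{2}^{p+1-b}}\bigg)^{\frac{2}{b-2}},
\\
PW_{\pm}:=\{f\in H^{1}\setminus\{0\}\mid \cH(f)<\cB(f),\ \pm\cK(f)>0\}.
\end{gather*}
For $\cH(f)\ge0$, put
\[
\tcN(f):=\|f\|_{2}^{p+1-b}\,\cH(f)^{\frac{b-2}{2}},
\qquad
\tN:=\Big(\frac{b-2}{b}\Big)^{\frac{b-2}{2}}N_{2}.
\]
For such $f\neq0$, the condition $\cH(f)<\cB(f)$ is the same as $\tcN(f)<\tN$. The asymptotic states will form the set
\[
\Omega:=\{f\in H^{1}\setminus\{0\}\mid \cN(f)<\tN\}.
\]

Our aim is a new proof of the main theorem of \cite{AN}.

\begin{theorem}[Global existence and scattering]\label{main}
Let $d\ge1$, let $p$ satisfy {\rm(\ref{range})}, and let $\psi_{0}\in PW_{+}$. Then the solution $\psi$ of {\rm(\ref{nls})} is global, and the following hold.
\\[4pt]
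{\rm(i)} $\psi(t)\in PW_{+}$ for all $t\in\R$, and
\[
\inf_{t\in\R}\cK(\psi(t))\ge\bigg(1-\frac{\tcN(\psi_{0})}{\tN}\bigg)\cH(\psi_{0})>0.
\]
{\rm(ii)} $\psi\in L^{\infty}(\R;H^{1})$, and
\[
\sup_{t\in\R}\|\nabla\psi(t)\|_{2}^{2}\le\frac{b}{b-2}\cH(\psi_{0}).
\]
{\rm(iii)} There are unique $\phi_{+},\phi_{-}\in\Omega$ with
\[
\lim_{t\to\pm\infty}\big\|\psi(t)-e^{\frac i2t\Delta}\phi_{\pm}\big\|_{H^{1}}=0.
\]
The maps $W_{\pm}^{*}\colon\psi_{0}\mapsto\phi_{\pm}$ are homeomorphisms from $PW_{+}$ onto $\Omega$ in the $H^{1}$-topology. In particular, the scattering operator $W_{+}^{*}(W_{-}^{*})^{-1}$ is a homeomorphism of $\Omega$.
\end{theorem}

\begin{remark}\rm
By \cite{Wei}, $N_{2}=\cN(Q)$ for the ground state $Q$, so $PW_{+}$ is the usual region below the ground state. We will not need $Q$.
\end{remark}

To have the whole dichotomy of \cite{AN} in one place, we also prove the companion result on $PW_{-}$. Its proof is a known argument and is independent of Theorem \ref{main}.

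\begin{theorem}[Blowup or growup]\label{blow}
Let $d\ge1$, let $p$ satisfy {\rm(\ref{range})}, and let $\psi_{0}\in PW_{-}$.
\\[4pt]
{\rm(i)} For all $t\in I_{\max}$, we have $\psi(t)\in PW_{-}$ and $\cK(\psi(t))<-(\cB(\psi_{0})-\cH(\psi_{0}))$.
\\[4pt]
{\rm(ii)} $\|\nabla\psi(t)\|_{2}$ is unbounded in each time direction. If $T_{\max}^{\pm}=\infty$, then
\[
\limsup_{t\to\pm\infty}\int_{|x|>R}|\nabla\psi(x,t)|^{2}\,dx=\infty\quad\mbox{for all $R>0$}.
\]
\end{theorem}

The proof of Theorem \ref{main} rests on the estimate
\begin{equation}\label{key}
\int_{I}\int_{\R^{d}}|\psi|^{2+\frac4d}\,dx\,dt\lesssim|I|^{\beta}\qquad(|I|\ge1),
\end{equation}
where $\beta<1$, and $\beta=\frac13$ if $d=1$. This estimate provides long time windows on which $\psi$ is small. It also shows that the nonlinear interaction before such a window has little effect after it, although the kernel $|t|^{-d/2}$ is not integrable at infinity for $d=1,2$. A continuity argument then gives a global space-time bound.

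\medskip
\noindent{\bf Notes and Comments.}
\begin{enumerate}
\item
Scattering in $PW_{+}$ was first proved for $d=p=3$, by Holmer and Roudenko \cite{HR} for radial data and by Duyckaerts, Holmer and Roudenko \cite{DHR} in general. The whole range (\ref{range}) is treated in \cite{AN,FXC,Gue}. These works use the concentration-compactness method of Kenig and Merle \cite{KM}.

\item
The closest earlier work is that of Dodson and Murphy, who removed concentration-compactness for radial data when $d=p=3$ \cite{DM1}, and for general data when $d\ge3$ and $p=1+\frac{4}{d-1}$ \cite{DM2}. See \cite{Dinh,LMSZ} for extensions of their method. Arora, Dodson and Murphy \cite{ADM} treated radial data for $d=2$, and asked for a simplified argument for general data in $d=2$ and for $d=1$. The present proof provides one. We know of no earlier proof of these two cases that avoids concentration-compactness.

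\item
The overall plan, a Morawetz estimate followed by a splitting of the Duhamel integral into recent and distant past, is that of \cite{DM1,DM2}. It goes back to Lin and Strauss \cite{LS} and Tao \cite{Tao}. The use of sublinear growth to control the distant past, and the choice of a radius which is a power of $|I|$, are taken from the radial argument of \cite{ADM}.

\item
Interaction Morawetz estimates are due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, and were adapted to focusing equations by Dodson \cite{Dod}. The positivity in Lemma \ref{interaction} is known; see Planchon and Vega \cite{PV}. Su and Zhao \cite{SZ} have used it, with an explicit convex weight, to reduce the focusing energy-critical problem to an inequality for the modulus of the solution.

\item
The new part is (\ref{key}) for general data, which comes from two observations. First, the sharp Gagliardo--Nirenberg inequality survives the insertion of any slowly varying weight, with an error $O(R^{-2})$ (Lemma \ref{weighted}). Second, for our weight the only remaining error is the derivative in $R$ of a quantity which dominates the main term, and it carries the factor $d-1$. It is therefore absent on the line. For $d\ge2$ it is removed by a differential inequality, in the spirit of Widman's hole-filling \cite{Wid}. This gains a power of $|I|$, where the averaging over scales in \cite{DM2} gains a logarithm.

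\item
For $d\ge3$ the argument also dispenses with several tools of \cite{DM2}: local Galilean boosts, weights built from convolutions of cutoffs, local smoothing, fractional derivatives and endpoint Strichartz estimates. Beyond the local theory, we use only the dispersive, non-endpoint Strichartz, Hardy--Littlewood--Sobolev and Gagliardo--Nirenberg inequalities.
\end{enumerate}

Section \ref{s2} contains the variational estimates, and Section \ref{s3} the standard consequences of the Strichartz estimates. Theorems \ref{main} and \ref{blow} are proved in Sections \ref{s4} and \ref{s5}. The virial identities are collected in Appendix \ref{app}.

\medskip
\noindent{\bf Notation.}
We write $\|\cdot\|_{q}$ for the norm of $L^{q}(\R^{d})$, and $\|f\|_{H^{1}}^{2}=\|f\|_{2}^{2}+\|\nabla f\|_{2}^{2}$. We put
\[
U(t):=e^{\frac i2t\Delta},\qquad F(z):=|z|^{p-1}z,\qquad \ell:=2+\frac4d .
\]
Duhamel's formula reads
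\[
\psi(t)=U(t-T)\psi(T)+\frac i2\int_{T}^{t}U(t-s)F(\psi(s))\,ds.
\]
For $A>0$ and $0<\kappa<1$, let
\[
\cG(A,\kappa):=\{f\in H^{1}\mid\|f\|_{H^{1}}\le A,\ \cN(f)\le\kappa N_{2}\}.
\]
A solution is \emph{$(A,\kappa)$-trapped} if it is global and takes all its values in $\cG(A,\kappa)$. Constants may always depend on $d$ and $p$. In Lemma \ref{weighted} and Sections \ref{s41} and \ref{s42} they may also depend on $A$ and $\kappa$, and on nothing else.

\section{Potential well $\boldsymbol{PW}$}\label{s2}

The Gagliardo--Nirenberg inequality $\|f\|_{p+1}^{p+1}\lesssim\cN(f)\|\nabla f\|_{2}^{2}$ shows that $N_{2}>0$. Given $f\ne0$, choose $s>0$ with $\cK(sf)=0$, that is, $s^{p-1}\sigma\|f\|_{p+1}^{p+1}=\|\nabla f\|_{2}^{2}$. Then $N_{2}\le\cN(sf)=s^{p-1}\cN(f)$, which is the sharp form
\begin{equation}\label{GN}
\sigma\|f\|_{p+1}^{p+1}\le\frac{\cN(f)}{N_{2}}\|\nabla f\|_{2}^{2}\qquad(f\in H^{1}).
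\end{equation}
We also have the identity
\begin{equation}\label{HK}
\cH(f)=\frac{b-2}{b}\|\nabla f\|_{2}^{2}+\frac2b\cK(f).
\end{equation}
In particular, $\cH>0$ on $PW_{+}$.

\begin{proposition}[Invariance of $PW_{+}$]\label{inv}
Let $\psi_{0}\in PW_{+}$. Then $\psi$ is global, satisfies {\rm(i)} and {\rm(ii)} of Theorem \ref{main}, and is $(A,\kappa)$-trapped with
\begin{equation}\label{Ak}
A^{2}=\|\psi_{0}\|_{2}^{2}+\frac{b}{b-2}\cH(\psi_{0}),\qquad\kappa=\frac{\tcN(\psi_{0})}{\tN}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{inv}]
At any time when $\cK(\psi(t))\ge0$, (\ref{HK}) and the conservation laws give $\|\nabla\psi(t)\|_{2}^{2}\le\frac{b}{b-2}\cH(\psi_{0})$. Hence $\psi(t)\in\cG(A,\kappa)$, and (\ref{GN}) yields
\[
\cK(\psi(t))\ge(1-\kappa)\|\nabla\psi(t)\|_{2}^{2}\ge(1-\kappa)\cH(\psi_{0})>0.
\]
So the continuous function $\cK(\psi(t))$ never vanishes, and these bounds hold on all of $I_{\max}$. It follows that $I_{\max}=\R$. The condition $\cH<\cB$ is conserved.
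\end{proof}

The next lemma inserts a slowly varying weight into (\ref{GN}).

\begin{lemma}[Weighted coercivity]\label{weighted}
Let $A>0$ and $0<\kappa<1$. There are $c,C>0$ and $R_{0}\ge1$ with the following property. If $R\ge R_{0}$, and $w\in C^{1}(\R^{d})$ satisfies $0<w\le1$ and $|\nabla w|\le3w/R$, then
\[
\int w\big(|\nabla f|^{2}-\sigma|f|^{p+1}\big)\,dx\ge c\int w\big(|\nabla f|^{2}+|f|^{p+1}\big)\,dx-\frac{C}{R^{2}}
\]
for all $f\in\cG(A,\kappa)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{weighted}]
Fix $\lambda>1$ with $\lambda^{3}\kappa<1$, and $n\in\mathbb{N}$ with $\frac{2n}{2n-1}\le\lambda$. For $s>0$ put $\chi_{s}:=\min\{1,w/s\}^{n}$. Then $0<\chi_{s}\le1$, $|\nabla\chi_{s}|\le3n\chi_{s}/R$, and
\begin{equation}\label{layer}
\int_{0}^{\infty}\chi_{s}^{p+1}\,ds\ge w,
\qquad
\int_{0}^{\infty}\chi_{s}^{2}\,ds=\frac{2n}{2n-1}\,w\le\lambda w.
\end{equation}
We have $\|\chi_{s}f\|_{2}\le\|f\|_{2}$ and $\|\nabla(\chi_{s}f)\|_{2}\le\|\nabla f\|_{2}+3nA/R$. Since $\|f\|_{H^{1}}\le A$, we can choose $R_{0}$, independently of $s$, $w$ and $f$, so that $\cN(\chi_{s}f)\le\lambda\kappa N_{2}$. Then (\ref{GN}) gives
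\[
\sigma\int\chi_{s}^{p+1}|f|^{p+1}
\le\lambda\kappa\|\nabla(\chi_{s}f)\|_{2}^{2}
\le\lambda^{2}\kappa\int\chi_{s}^{2}|\nabla f|^{2}+\frac{C}{R^{2}}\int\chi_{s}^{2}|f|^{2}.
\]
Integrating in $s$ and using (\ref{layer}), we obtain
\[
\sigma\int w|f|^{p+1}\le\lambda^{3}\kappa\int w|\nabla f|^{2}+\frac{C}{R^{2}}.
\]
Since $\lambda^{3}\kappa<1$, this implies the lemma.
\end{proof}

\section{Strichartz type estimate and scattering}\label{s3}

The material of this section is standard; see \cite{CW} and \cite[Chapters 2 and 7]{Caz}. We include the proofs.

\subsection{Auxiliary function space $X$}

Put $r_{0}:=\frac2\sigma$ and $r_{1}:=\frac{p-1}{1-\sigma}$. Since $(p+1)\sigma=b>2$, we have $2<r_{0}<r_{1}$. Since $p\sigma>1$, we have $r_{1}>p$. For an interval $I$, define
\[
X(I):=L^{r_{1}}(I;L^{p+1}),\qquad S(I):=L^{\infty}(I;L^{2})\cap L^{r_{0}}(I;L^{p+1}).
\]
We use the dispersive estimate
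\begin{equation}\label{disp}
\|U(t)f\|_{q'}\lesssim|t|^{-d(\frac1q-\frac12)}\|f\|_{q}\qquad(1\le q\le2),
\end{equation}
and the Strichartz estimates for the admissible pair $(r_{0},p+1)$: for $T\in I$,
\begin{equation}\label{str}
\|U(\cdot)f\|_{S(\R)}\lesssim\|f\|_{2},
\qquad
\Big\|\int_{T}^{t}U(t-s)G(s)\,ds\Big\|_{S(I)}\lesssim\|G\|_{L^{r_{0}'}(I;L^{\frac{p+1}{p}})}.
\end{equation}

\begin{lemma}\label{lin}
Let $T\in I$. Then
\begin{gather}
\|U(\cdot)f\|_{X(I)}\lesssim\|f\|_{2}^{\frac{r_{0}}{r_{1}}}\sup_{t\in I}\|U(t)f\|_{p+1}^{1-\frac{r_{0}}{r_{1}}}\lesssim\|f\|_{H^{1}},\label{X1}\\
\Big\|\int_{T}^{t}U(t-s)F(u(s))\,ds\Big\|_{X(I)}\lesssim\|u\|_{X(I)}^{p},\label{X2}\\
\Big\|\int_{T}^{t}U(t-s)G(s)\,ds\Big\|_{S(I)}\lesssim\|u\|_{X(I)}^{p-1}\|v\|_{S(I)}\quad\mbox{if $|G|\le|u|^{p-1}|v|$}.\label{X3}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lin}]
The estimate (\ref{X1}) follows from H\"older's inequality in time, (\ref{str}) and the Sobolev embedding. By (\ref{disp}), the $L^{p+1}$-norm of the integral in (\ref{X2}) is at most $C\int_{I}|t-s|^{-\sigma}\|u(s)\|_{p+1}^{p}\,ds$. The Hardy--Littlewood--Sobolev inequality applies, because $\frac{p}{r_{1}}+\sigma=1+\frac{1}{r_{1}}$ and $r_{1}>p$. Finally, (\ref{X3}) follows from (\ref{str}) and H\"older's inequality, because $\frac{1}{r_{0}'}=\frac{p-1}{r_{1}}+\frac{1}{r_{0}}$.
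\end{proof}

\subsection{Sufficient conditions for scattering}

\begin{lemma}[Continuity argument]\label{boot}
There is $\varepsilon_{*}>0$ with the following property. Let $\psi$ be a global solution, $T\le T_{1}<T_{2}\le\infty$ and $0<\varepsilon\le\varepsilon_{*}$. If
\[
\|\psi\|_{X([T,T_{1}])}+\|U(\cdot-T)\psi(T)\|_{X([T_{1},T_{2}))}\le\varepsilon,
\]
then $\|\psi\|_{X([T,T_{2}))}\le2\varepsilon$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{boot}]
The function $h(\tau):=\|\psi\|_{X([T,\tau])}$ is continuous on $[T,T_{2})$ and vanishes at $T$. Duhamel's formula and (\ref{X2}) give $h\le\varepsilon+Ch^{p}$. If $\varepsilon_{*}$ is small, $h$ cannot take the value $2\varepsilon$.
\end{proof}

\begin{lemma}[Asymptotic states]\label{asym}
Let $\psi$ and $\widetilde\psi$ be global solutions whose $X(\R)$-norms are at most $B$. Then $\phi:=\lim_{t\to\infty}U(-t)\psi(t)$ and the corresponding limit $\widetilde\phi$ exist in $H^{1}$. Moreover, for a constant $C_{B}$ and all $T\in\R$,
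\begin{gather}
\|\phi-U(-T)\psi(T)\|_{H^{1}}\le C_{B}\|\psi(0)\|_{H^{1}}\|\psi\|_{X([T,\infty))}^{p-1},\label{tail}\\
\|\phi\|_{2}=\|\psi(0)\|_{2},\qquad\|\nabla\phi\|_{2}^{2}=\cH(\psi(0)),\label{cons}\\
C_{B}^{-1}\|\psi(0)-\widetilde\psi(0)\|_{2}\le\|\phi-\widetilde\phi\|_{2}\le C_{B}\|\psi(0)-\widetilde\psi(0)\|_{2}.\label{lip}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{asym}]
Each of the functions $v=\psi$, $\partial_{j}\psi$, $\psi-\widetilde\psi$ satisfies
\[
|2i\partial_{t}v+\Delta v|\lesssim(|\psi|+|\widetilde\psi|)^{p-1}|v|.
\]
Divide $\R$ into $O_{B}(1)$ intervals on which $\psi$ and $\widetilde\psi$ have small $X$-norms. For any compact subinterval $I$ of one of them and any $t_{0}\in I$, (\ref{str}) and (\ref{X3}) give $\|v\|_{S(I)}\le C\|v(t_{0})\|_{2}+\frac12\|v\|_{S(I)}$. Passing from each interval to its neighbours, we obtain
\begin{equation}\label{chain}
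\|v\|_{S(\R)}\le C_{B}\|v(t_{0})\|_{2}\quad\mbox{for every $t_{0}\in\R$}.
\end{equation}
By (\ref{X3}) again, $\|U(-t)\psi(t)-U(-T)\psi(T)\|_{H^{1}}$ is bounded for $t>T$ by the right-hand side of (\ref{tail}). This proves the existence of $\phi$ and (\ref{tail}), and the same applies to $\widetilde\psi$.

Since $\psi\in X(\R)$, we have $\|\psi(t_{n})\|_{p+1}\to0$ along some sequence $t_{n}\to\infty$. The conservation laws then give (\ref{cons}). Finally, $\|\psi(t)-\widetilde\psi(t)\|_{2}\to\|\phi-\widetilde\phi\|_{2}$ as $t\to\infty$. So (\ref{lip}) follows from (\ref{chain}) for $v=\psi-\widetilde\psi$, with $t_{0}=0$ and with $t_{0}\to\infty$.
\end{proof}

\section{Analysis on $\boldsymbol{PW_{+}}$}\label{s4}

The heart of the proof is the following estimate, which we prove in Section \ref{s42}.

\begin{proposition}[Sublinear growth]\label{growth}
Let $A>0$ and $0<\kappa<1$. There is $\beta\in(0,1)$, equal to $\frac13$ if $d=1$, such that every $(A,\kappa)$-trapped solution satisfies
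\[
\int_{I}\|\psi(t)\|_{\ell}^{\ell}\,dt\lesssim|I|^{\beta}\quad\mbox{for all intervals $I$ with $|I|\ge1$}.
\]
\end{proposition}

\subsection{Sublinear growth vs.\ dispersion}\label{s41}

We first show that Proposition \ref{growth} gives a global bound.

\begin{proposition}[Uniform space-time bound]\label{bound}
There is $B=B(d,p,A,\kappa)$ such that $\|\psi\|_{X(\R)}\le B$ for every $(A,\kappa)$-trapped solution.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{bound}]
{\it Step 1: two consequences of Proposition \ref{growth}.}
Let $|I|\ge1$. By H\"older's inequality in time,
\begin{equation}\label{theta}
\int_{I}\|\psi\|_{\ell}^{\theta\ell}\,dt\lesssim|I|^{1-\theta(1-\beta)}\qquad(0<\theta\le1).
\end{equation}
The norms $\|\psi(t)\|_{q}$, $2\le q<2^{*}$, are bounded in time. Since $\ell<p+1<2^{*}$, interpolation gives $\|\psi\|_{p+1}^{r_{1}}\lesssim\|\psi\|_{\ell}^{\theta\ell}$ for some small $\theta>0$. Hence
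\begin{equation}\label{quiet}
\|\psi\|_{X(I)}^{r_{1}}\lesssim|I|^{\beta'}\quad\mbox{for some $\beta'<1$}.
\end{equation}

Next, put $\bar p:=\max\{p,2\}$ and $\mu:=\frac d2\min\{1,p-1\}$. We claim that
\begin{equation}\label{gamma}
\int_{I}\|\psi\|_{\bar p}^{p}\,dt\lesssim|I|^{\gamma}\quad\mbox{for some $\gamma<\mu$}.
\end{equation}
If $d\ge3$, then $\mu=\min\{\frac d2,b\}>1$ and $2\le\bar p<p+1$, so we may take $\gamma=1$.

If $d\le2$, then $\bar p=p$ and $\mu=\frac d2$. Since $p>1+\frac4d$, we can choose $\theta$ with
\[
1-\frac d4<\theta<\min\Big\{1,\frac{d(p-2)}{4}\Big\}.
\]
The upper bound ensures that $p=\theta\ell+(1-\theta)q$ with $2<q<\infty$. Therefore
\[
\|\psi\|_{p}^{p}\le\|\psi\|_{\ell}^{\theta\ell}\|\psi\|_{q}^{(1-\theta)q}\lesssim\|\psi\|_{\ell}^{\theta\ell},
\]
and (\ref{theta}) gives the exponent $\gamma=1-\theta(1-\beta)$. For $d=2$ we have $\gamma<1=\mu$. For $d=1$ we have $\beta=\frac13$ and $\theta>\frac34$, so $\gamma=1-\frac23\theta<\frac12=\mu$. This proves (\ref{gamma}).

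\medskip
\noindent{\it Step 2: the distant past.}
For $T\ge0$, consider the free solution
\[
z_{T}(t):=U(t-T)\psi(T)-U(t)\psi(0)=\frac i2\int_{0}^{T}U(t-s)F(\psi(s))\,ds.
\]
Let $L\ge1$ and $t\ge T+L$. We apply (\ref{disp}) with $q=\bar p/p$, for which the decay exponent is $\mu$. By (\ref{gamma}),
\[
\|z_{T}(t)\|_{q'}\lesssim\sum_{j\ge0}(2^{j}L)^{-\mu}\int_{t-2^{j+1}L}^{t-2^{j}L}\|\psi(s)\|_{\bar p}^{p}\,ds\lesssim L^{\gamma-\mu}.
\]
Here $q'>p+1$, and also $\|z_{T}(t)\|_{2}\le2A$. Interpolation and (\ref{X1}) give $\delta>0$ such that
\begin{equation}\label{past}
\|z_{T}\|_{X([T+L,\infty))}\lesssim L^{-\delta}\quad\mbox{for all $T\ge0$ and $L\ge1$}.
\end{equation}

\noindent{\it Step 3: conclusion.}
Put $\varepsilon:=\varepsilon_{*}/3$. Fix $L$ so large that the norm in (\ref{past}) is at most $\varepsilon$ for all $T\ge0$. By (\ref{quiet}), we can then fix $n\in\mathbb{N}$ such that $\|\psi\|_{X(I)}^{r_{1}}\le n\varepsilon^{r_{1}}$ whenever $|I|=nL$. Thus every interval of length $nL$ contains an interval of length $L$ on which the $X$-norm of $\psi$ is at most $\varepsilon$.

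By (\ref{X1}), we can divide $[0,\infty)$ into $O(1)$ intervals $[\alpha,\alpha')$ on which the $X$-norm of $U(\cdot)\psi(0)$ is at most $\varepsilon$. For each of them, choose $[T,T+L]\subset[\alpha,\alpha+nL]$ with $\|\psi\|_{X([T,T+L])}\le\varepsilon$. If $T+L<\alpha'$, then
\[
\|U(\cdot-T)\psi(T)\|_{X([T+L,\alpha'))}\le\|U(\cdot)\psi(0)\|_{X([\alpha,\alpha'))}+\|z_{T}\|_{X([T+L,\infty))}\le2\varepsilon,
\]
and Lemma \ref{boot} gives $\|\psi\|_{X([T,\alpha'))}\le2\varepsilon_{*}$. In either case,
\[
\|\psi\|_{X([\alpha,\alpha'))}\le\|\psi\|_{X([\alpha,\alpha+nL])}+2\varepsilon_{*}\lesssim1.
\]
Summing over the intervals bounds $\|\psi\|_{X([0,\infty))}$. For negative times, apply this to the trapped solution $\overline{\psi(-t)}$.
\end{proof}

\subsection{Proof of Proposition \ref{growth}}\label{s42}

\begin{proof}[Proof of Proposition \ref{growth}]
Let $R_{0}$ be as in Lemma \ref{weighted}. We may assume $|I|\ge R_{0}^{3}$, since $\|\psi(t)\|_{\ell}$ is bounded. Put $f:=|\psi|$ and $e:=|\nabla f|^{2}+f^{p+1}$. Since $|\nabla f|\le|\nabla\psi|$, we have $f(t)\in\cG(A,\kappa)$.

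\medskip
\noindent{\it Step 1: the Morawetz inequality at one scale.}
For $R\ge R_{0}$, let
\[
a_{R}(x):=R\sqrt{R^{2}+|x|^{2}},\qquad g_{R}(x):=\frac{R}{\sqrt{R^{2}+|x|^{2}}}.
\]
Then $\nabla a_{R}=g_{R}\,x$. The Hessian $D^{2}a_{R}$ has the eigenvalue $g_{R}^{3}$ in the radial direction and $g_{R}$ in the other directions. Also $R\,\partial_{R}g_{R}=g_{R}-g_{R}^{3}\ge0$. Hence
\begin{gather*}
D^{2}a_{R}\ge g_{R}^{3}\,\mathrm{Id},\qquad
\Delta a_{R}=d\,g_{R}^{3}+(d-1)R\,\partial_{R}g_{R},\\
|\nabla a_{R}|\le R,\qquad|\Delta^{2}a_{R}|\lesssim R^{-2},\qquad|\nabla(g_{R}^{3})|\le3g_{R}^{3}/R.
\end{gather*}
Let $M$ be the functional of Lemma \ref{interaction} with $a=a_{R}$. Then $|M|\le A^{4}R$, and
\begin{align*}
M'\ge{}&\int f(y)^{2}\bigg\{\int g_{R}^{3}(x-y)\big(|\nabla f|^{2}-\sigma f^{p+1}\big)(x)\,dx\bigg\}dy\\
&-(d-1)\frac{\sigma}{d}\iint R\,\partial_{R}g_{R}(x-y)\,f(y)^{2}f(x)^{p+1}\,dx\,dy-\frac{C}{R^{2}}.
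\end{align*}
Define
\begin{align*}
Y(R)&:=\int_{I}\iint g_{R}(x-y)f(y)^{2}e(x)\,dx\,dy\,dt,\\
Z(R)&:=\int_{I}\iint g_{R}^{3}(x-y)f(y)^{2}e(x)\,dx\,dy\,dt.
\end{align*}
These satisfy $Y=Z+RY'$ and $0\le Z\le Y\lesssim|I|$. We apply Lemma \ref{weighted} with $w=g_{R}^{3}(\cdot-y)$ to the term in braces and integrate over $I$. The result is
\begin{equation}\label{one}
Z(R)\le C_{1}\Big\{R+\frac{|I|}{R^{2}}+(d-1)RY'(R)\Big\}\qquad(R\ge R_{0}).
\end{equation}

\noindent{\it Step 2: varying the scale.}
Put $R_{1}:=|I|^{1/3}$ and $R_{2}:=|I|^{2/3}$. If $d=1$, then (\ref{one}) gives $Z(R_{1})\lesssim|I|^{1/3}$.

Let $d\ge2$, and put $\eta:=(1+C_{1}(d-1))^{-1}$. Adding $RY'$ to both sides of (\ref{one}), we obtain
\[
Y(R)\le2C_{1}R_{2}+\eta^{-1}RY'(R)\qquad(R_{1}\le R\le R_{2}).
\]
This says that $R^{-\eta}(Y(R)-2C_{1}R_{2})$ is nondecreasing on $[R_{1},R_{2}]$. Therefore
\[
Z(R_{1})\le Y(R_{1})\le2C_{1}R_{2}+\Big(\frac{R_{1}}{R_{2}}\Big)^{\eta}Y(R_{2})\lesssim|I|^{1-\frac\eta3}.
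\]
In all dimensions, then, $Z(R_{1})\lesssim|I|^{\beta_{0}}$ with $\frac13\le\beta_{0}<1$, and $\beta_{0}=\frac13$ if $d=1$.

\medskip
\noindent{\it Step 3: the $L^{\ell}$-norm.}
Tile $\R^{d}$ by cubes $\Gamma$ of side $R_{1}$, and put
\[
m_{\Gamma}:=\int_{\Gamma}f^{2},\qquad
k_{\Gamma}:=\int_{\Gamma}\big(|\nabla f|^{2}+R_{1}^{-2}f^{2}\big),\qquad
D(t):=\sum_{\Gamma}m_{\Gamma}k_{\Gamma}.
\]
Since $g_{R_{1}}(x-y)\gtrsim1$ when $x$ and $y$ lie in the same cube,
\[
\int_{I}D\,dt\lesssim Z(R_{1})+|I|R_{1}^{-2}\lesssim|I|^{\beta_{0}}.
\]
The Gagliardo--Nirenberg inequality on the unit cube, rescaled, reads $\int_{\Gamma}f^{\ell}\lesssim m_{\Gamma}^{2/d}k_{\Gamma}$. If $d\le2$, then $m_{\Gamma}^{2/d}\lesssim m_{\Gamma}$, so $\|\psi\|_{\ell}^{\ell}\lesssim D$ and we take $\beta=\beta_{0}$. If $d\ge3$, H\"older's inequality gives
\[
\|\psi\|_{\ell}^{\ell}\lesssim D^{\frac2d}\Big(\sum_{\Gamma}k_{\Gamma}\Big)^{1-\frac2d}\lesssim D^{\frac2d}.
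\]
H\"older's inequality in time then proves the proposition with $\beta=1-\frac2d(1-\beta_{0})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Global existence, (i) and (ii) are contained in Proposition \ref{inv}. In (iii) it suffices to treat $W_{+}^{*}$, because time reversal gives $W_{-}^{*}f=\overline{W_{+}^{*}\overline{f}}$.

\medskip
\noindent{\it Scattering.}
By Propositions \ref{inv} and \ref{bound}, we have $\psi\in X(\R)$. Lemma \ref{asym} gives $\phi_{+}$, which is unique because it is the limit of $U(-t)\psi(t)$. By (\ref{cons}), $\phi_{+}\ne0$ and $\cN(\phi_{+})=\tcN(\psi_{0})<\tN$. So $W_{+}^{*}$ maps $PW_{+}$ into $\Omega$, and it is injective by (\ref{lip}).

\medskip
\noindent{\it Continuity in both directions.}
Let $f_{n},f\in PW_{+}$, and put $\phi_{n}:=W_{+}^{*}f_{n}$ and $\phi:=W_{+}^{*}f$. Suppose that $f_{n}\to f$ in $H^{1}$ or that $\phi_{n}\to\phi$ in $H^{1}$. In either case, (\ref{cons}) gives
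\[
\|f_{n}\|_{2}\to\|f\|_{2},\qquad\cH(f_{n})\to\cH(f),\qquad\|\nabla\phi_{n}\|_{2}\to\|\nabla\phi\|_{2}.
\]
By (\ref{Ak}), all the corresponding solutions are trapped with a common pair $(A,\kappa)$. Proposition \ref{bound} and (\ref{lip}) now show that both $f_{n}\to f$ and $\phi_{n}\to\phi$ in $L^{2}$.

Both sequences are bounded in $H^{1}$, so they converge weakly in $H^{1}$ and strongly in $L^{p+1}$. The convergence of $\cH(f_{n})$ then gives $\|\nabla f_{n}\|_{2}\to\|\nabla f\|_{2}$. Hence both sequences converge strongly in $H^{1}$.

\medskip
\noindent{\it Surjectivity.}
Let $\phi\in\Omega$, and put $A^{2}:=\frac{b}{b-2}\|\phi\|_{H^{1}}^{2}$ and $\kappa:=\cN(\phi)/\tN<1$. Suppose that $f\in H^{1}$ satisfies
\begin{equation}\label{test}
\|f\|_{2}=\|\phi\|_{2},\qquad\cH(f)\le\|\nabla\phi\|_{2}^{2},\qquad\cN(f)<N_{2}.
\end{equation}
Then $\cK(f)>0$ by the definition of $N_{2}$, and $\tcN(f)\le\cN(\phi)<\tN$. Thus $f\in PW_{+}$, and by (\ref{Ak}) the solution through $f$ is $(A,\kappa)$-trapped.

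Each $U(n)\phi$, $n\in\mathbb{N}$, satisfies (\ref{test}). Let $\psi_{n}$ be the solution with $\psi_{n}(n)=U(n)\phi$, and put $f_{n}:=\psi_{n}(0)\in PW_{+}$. By (\ref{X1}) and Lemma \ref{boot} with $T=T_{1}=n$, we have for large $n$
\[
\|\psi_{n}\|_{X([n,\infty))}\le2\|U(\cdot)\phi\|_{X([n,\infty))}\longrightarrow0.
\]
Proposition \ref{bound} and (\ref{tail}) with $T=n$ give $W_{+}^{*}f_{n}\to\phi$ in $H^{1}$. By (\ref{lip}), $f_{n}$ converges in $L^{2}$ to some $f$, hence also weakly in $H^{1}$ and strongly in $L^{p+1}$.

We have $\|f_{n}\|_{2}=\|\phi\|_{2}$, $\cH(f_{n})\le\|\nabla\phi\|_{2}^{2}$ and $\cN(f_{n})\le\kappa N_{2}$. By weak lower semicontinuity, $f$ satisfies (\ref{test}). So $f\in PW_{+}$, and (\ref{lip}) shows that $W_{+}^{*}f=\lim W_{+}^{*}f_{n}=\phi$.
\end{proof}

\section{Analysis on $\boldsymbol{PW_{-}}$}\label{s5}

The argument for (ii) below is that of Du, Wu and Zhang \cite{DWZ}.

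\begin{proof}[Proof of Theorem \ref{blow}]
Put $\varepsilon_{0}:=\cB(\psi_{0})-\cH(\psi_{0})>0$. Whenever $\cK(\psi(t))\le0$, we have $\cN(\psi(t))\ge N_{2}$, that is, $\frac{b-2}{b}\|\nabla\psi(t)\|_{2}^{2}\ge\cB(\psi_{0})$. Then (\ref{HK}) gives $\cK(\psi(t))\le-\frac b2\varepsilon_{0}<-\varepsilon_{0}$. By continuity, this proves (i).

For (ii), by the local theory and time reversal, it suffices to exclude that $T_{\max}^{+}=\infty$ and
\[
\sup_{t\ge0}\int_{|x|>R_{*}}|\nabla\psi|^{2}\,dx<\infty\quad\mbox{for some $R_{*}>0$}.
\]
Assume this, and let constants depend on $\psi$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ for $|x|\le\frac12$ and $\chi=1$ for $|x|\ge1$. Put $\chi_{R}:=\chi(\cdot/R)$, where $R\ge2R_{*}+1$. Then $\|\nabla(\chi_{R}\psi)\|_{2}\lesssim1$, and (\ref{mass}) gives $\frac{d}{dt}\|\chi_{R}\psi\|_{2}^{2}\lesssim R^{-1}$.

Fix $\eta>0$. If $R$ is large, then $\|\chi_{R}\psi(t)\|_{2}^{2}\lesssim\eta$ for $0\le t\le\eta R$. By (\ref{GN}),
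\[
\int_{|x|\ge R}|\psi(x,t)|^{p+1}\,dx\lesssim\eta^{\frac{p+1-b}{2}}\qquad(0\le t\le\eta R).
\]
Let $\zeta$ be smooth, concave and nondecreasing, with $\zeta(s)=s$ for $s\le\frac12$ and $\zeta$ constant for $s\ge2$. Put
\[
a(x):=R^{2}\zeta\Big(\frac{|x|^{2}}{2R^{2}}\Big),\qquad V(t):=\int a|\psi|^{2}\,dx.
\]
Then $D^{2}a\le\mathrm{Id}$, $|\Delta a|\lesssim1$, and $\Delta a=d$ for $|x|\le R$. For small $\eta$ and then large $R$, (\ref{mass}) and (\ref{virial}) give
\[
V''(t)\le\cK(\psi(t))+C\eta^{\frac{p+1-b}{2}}+CR^{-2}\le-\frac{\varepsilon_{0}}{2}\qquad(0\le t\le\eta R).
\]
By dominated convergence, $V(0)=o(R^{2})$ and $V'(0)=o(R)$ as $R\to\infty$. Hence $0\le V(\eta R)\le o(R^{2})-\frac14\varepsilon_{0}\eta^{2}R^{2}$, which is impossible.
\end{proof}

\appendix
\section{Generalized virial identities}\label{app}

For a solution $\psi$, put $\rho:=|\psi|^{2}$ and $J:=\Im(\overline\psi\,\nabla\psi)$. With summation over repeated indices, the local conservation laws of mass and momentum are
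\[
\partial_{t}\rho=-\partial_{k}J_{k},\qquad
\partial_{t}J_{k}=-\partial_{l}\Re(\partial_{k}\overline\psi\,\partial_{l}\psi)+\frac\sigma d\,\partial_{k}|\psi|^{p+1}+\frac14\partial_{k}\Delta\rho .
\]
They hold for $H^{1}$-solutions in the sense of distributions. To see this, mollify the equation in $x$ and pass to the limit, using $\psi\in L^{r_{0}}_{\rm loc}(I_{\max};W^{1,p+1})$.

The functions $\rho$, $J$, $\partial_{k}\overline\psi\,\partial_{l}\psi$ and $|\psi|^{p+1}$ belong to $C(I_{\max};L^{1})$. Hence, if $\varphi$ is bounded with bounded gradient, and $a$ is real and smooth with all derivatives of positive order bounded, then
\begin{align}
\frac{d}{dt}\int\varphi\rho\,dx&=\int\nabla\varphi\cdot J\,dx,\label{mass}\\
\frac{d}{dt}\int\nabla a\cdot J\,dx&=\int\Big\{\partial_{kl}a\,\Re(\partial_{k}\overline\psi\,\partial_{l}\psi)-\frac\sigma d\,\Delta a\,|\psi|^{p+1}-\frac14\Delta^{2}a\,\rho\Big\}dx.\label{virial}
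\end{align}

\begin{lemma}[Interaction virial inequality]\label{interaction}
Let $a$ be as above, and also even and convex. Put $f:=|\psi|$ and
\[
M(t):=\iint\rho(y)\,\nabla a(x-y)\cdot J(x)\,dx\,dy.
\]
Then
\begin{align*}
M'\ge\iint f(y)^{2}\Big\{&\partial_{kl}a(x-y)\,\partial_{k}f(x)\,\partial_{l}f(x)\\
&-\frac\sigma d\,\Delta a(x-y)f(x)^{p+1}-\frac14\Delta^{2}a(x-y)f(x)^{2}\Big\}\,dx\,dy.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{interaction}]
Put $v:=J/f$ where $f>0$, and $v:=0$ elsewhere. Almost everywhere, $\nabla\psi=\frac{\psi}{f}(\nabla f+iv)$ on $\{f>0\}$, and $\nabla\psi=\nabla f=0$ on $\{f=0\}$. Thus
\[
J=fv,\qquad\Re(\partial_{k}\overline\psi\,\partial_{l}\psi)=\partial_{k}f\,\partial_{l}f+v_{k}v_{l}.
\]
We differentiate $M$, using (\ref{virial}) in $x$ and (\ref{mass}) in $y$. The result is the right-hand side of the claimed inequality plus
\[
\iint\partial_{kl}a(x-y)\big\{f(y)^{2}v_{k}(x)v_{l}(x)-f(x)f(y)v_{k}(x)v_{l}(y)\big\}\,dx\,dy.
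\]
Since $a$ is even, symmetrizing in $x$ and $y$ turns this term into
\[
\frac12\iint\partial_{kl}a(x-y)\,\xi_{k}\xi_{l}\,dx\,dy,\qquad\xi:=f(y)v(x)-f(x)v(y),
\]
which is nonnegative because $a$ is convex.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} T. Akahori and H. Nawa, Blowup and scattering problems for the nonlinear Schr\"odinger equations, Kyoto J. Math. 53 (2013), 629--672. We follow the statements in the arXiv version of June 2010.

\bibitem{ADM} A. K. Arora, B. Dodson and J. Murphy, Scattering below the ground state for the 2d radial nonlinear Schr\"odinger equation, Proc. Amer. Math. Soc. 148 (2020), 1653--1663.

\bibitem{Caz} T. Cazenave, Semilinear Schr\"odinger Equations, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CW} T. Cazenave and F. B. Weissler, Rapidly decaying solutions of the nonlinear Schr\"odinger equation, Comm. Math. Phys. 147 (1992), 75--100.

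\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^{3}$, Comm. Pure Appl. Math. 57 (2004), 987--1014.

\bibitem{Dinh} V. D. Dinh, A unified approach for energy scattering for focusing nonlinear Schr\"odinger equations, Discrete Contin. Dyn. Syst. 40 (2020), 6441--6471.

\bibitem{Dod} B. Dodson, Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state, Adv. Math. 285 (2015), 1589--1618.

\bibitem{DM1} B. Dodson and J. Murphy, A new proof of scattering below the ground state for the 3d radial focusing cubic NLS, Proc. Amer. Math. Soc. 145 (2017), 4859--4867.

\bibitem{DM2} B. Dodson and J. Murphy, A new proof of scattering below the ground state for the non-radial focusing NLS, Math. Res. Lett. 25 (2018), 1805--1825.

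\bibitem{DWZ} D. Du, Y. Wu and K. Zhang, On blow-up criterion for the nonlinear Schr\"odinger equation, Discrete Contin. Dyn. Syst. 36 (2016), 3639--3650.

\bibitem{DHR} T. Duyckaerts, J. Holmer and S. Roudenko, Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation, Math. Res. Lett. 15 (2008), 1233--1250.

\bibitem{FXC} D. Fang, J. Xie and T. Cazenave, Scattering for the focusing energy-subcritical nonlinear Schr\"odinger equation, Sci. China Math. 54 (2011), 2037--2062.

\bibitem{Gue} C. D. Guevara, Global behavior of finite energy solutions to the $d$-dimensional focusing nonlinear Schr\"odinger equation, Appl. Math. Res. Express (2014), 177--243.

\bibitem{HR} J. Holmer and S. Roudenko, A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation, Comm. Math. Phys. 282 (2008), 435--467.

\bibitem{KM} C. E. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, Invent. Math. 166 (2006), 645--675.

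\bibitem{LS} J.-E. Lin and W. A. Strauss, Decay and scattering of solutions of a nonlinear Schr\"odinger equation, J. Funct. Anal. 30 (1978), 245--263.

\bibitem{LMSZ} T. Liu, Z. Ma, Y. Song and J. Zheng, Dynamics of focusing nonlinear Schr\"odinger equation with partial harmonic confinement in higher dimensions, arXiv:2603.26372.

\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{SZ} Q. Su and Z. Zhao, Scattering below the ground state for the three-dimensional focusing energy-critical NLS, arXiv:2609.30228.

\bibitem{Tao} T. Tao, On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation, Dyn. Partial Differ. Equ. 1 (2004), 1--48.

\bibitem{Wei} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, Comm. Math. Phys. 87 (1983), 567--576.

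\bibitem{Wid} K.-O. Widman, H\"older continuity of solutions of elliptic systems, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
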